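\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Affine plank bounds]{Affine plank bounds from adapted inner products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that planks covering a planar convex body have total relative width at least $4\sqrt3-6=0.928\ldots$. The previous bound was about $0.836$, and Bang's conjectured value $1$ remains open. In any dimension we obtain the bound $2/(1+\sqrt{(1+s)/2})$ for bodies of Minkowski asymmetry $s$, which contains Ball's theorem. We also prove Bang's conjecture for all Minkowski sums of centrally symmetric sets and affine images of bodies of constant width.
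\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bang's solution of Tarski's plank problem \cite{Bang1} shows that planks covering a convex body have total width at least the minimal width of the body. This statement depends on a Euclidean structure, while the notion of a covering does not. Bang therefore proposed to measure each plank against the body itself.

A \emph{plank} is the closed region between two distinct parallel hyperplanes of $\R^d$, and a \emph{convex body} is a compact convex set with non-empty interior. The \emph{relative width} of a plank with respect to a convex body $K$ is its width divided by that of the thinnest parallel plank containing $K$.

\begin{conjecture}[\cite{Bang1}]\label{conj:bang}
If finitely many planks cover a convex body $K\subset\R^d$, then the sum $W$ of their relative widths is at least $1$.
\end{conjecture}

Ball \cite{Ball} proved the conjecture for centrally symmetric bodies. For general bodies it is open even when $d=2$, where the best known bound is about $0.836$, due to Bakaev and Yehudayoff \cite{BY}.

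In this paper, we close more than half of the remaining gap in the plane, and we settle the conjecture for a new class of bodies in every dimension. We do not prove Conjecture \ref{conj:bang} in general, nor for all planar bodies. To state the results, let
\[
\alpha_d=\begin{cases}
\sqrt{\dfrac{d+1}{2}} & \textrm{if $d$ is odd,}\\[10pt]
\sqrt{\dfrac{d(d+2)}{2(d+1)}} & \textrm{if $d$ is even.}
\end{cases}
\]
In the three theorems below, $K\subset\R^d$ is a convex body covered by finitely many planks of total relative width $W$.

\begin{theorem}\label{thm:dim}
We have $W\geq 2/(1+\alpha_d)$. In particular, for $d=2$,
\[
W\geq 4\sqrt3-6=0.928\ldots.
\]
\end{theorem}

The \emph{Minkowski asymmetry} $s(K)$ is the least number $s>0$ such that $-(K-o)\subset s(K-o)$ for some point $o$. It lies between $1$ and $d$, and it equals $1$ exactly when $K$ is centrally symmetric. Thus the next bound, which does not involve the dimension, contains Ball's theorem.

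\begin{theorem}\label{thm:asym}
We have
\[
W\geq \frac{2}{1+\sqrt{(1+s(K))/2}}.
\]
\end{theorem}

Our estimates are also preserved under Minkowski addition, and this gives new cases with the sharp constant.

\begin{theorem}\label{thm:sum}
Suppose that $K=K_1+\cdots+K_r$ for compact convex sets $K_j\subset\R^d$.
\begin{enumerate}
\item If each $K_j$ is centrally symmetric or an affine image of a body of constant width, then $W\geq1$.
\item If each $K_j$ is as in (1) or has dimension at most $2$, then $W\geq4\sqrt3-6$.
\end{enumerate}
\end{theorem}

The idea of the proofs is as follows. Every inner product associates to the planks a zonotope, no translate of which is covered by their interiors. Whether the zonotope fits into $K$ is decided by the simplices circumscribed about $K$, and each simplex comes with a natural inner product. Brouwer's theorem gives an average of these inner products in which only the most restrictive simplices occur. A single inequality for a simplex then controls the whole problem.

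Section \ref{sec:survey} reviews earlier work. Section \ref{sec:bang} recalls Bang's lemma, and Section \ref{sec:choice} contains the fixed point argument. The three theorems are proved in Section \ref{sec:proof}. Section \ref{sec:further} lists some remaining questions.

\section{A brief survey on the affine plank problem}\label{sec:survey}

For bodies of constant width, Conjecture \ref{conj:bang} follows from Bang's theorem \cite{Bang1}. Bang \cite{Bang2} also proved it for two planks, and Gardner \cite{Gardner} studied it by means of measures with uniform projections. Alexander \cite{Alexander} related it to Davenport's problem on homothetic copies of $K$ that avoid given hyperplanes. Ambrus \cite{Ambrus} reduced it to the case of simplices. That reduction increases the dimension, so it does not reduce the planar problem to triangles.

Ball's proof for symmetric bodies \cite{Ball} applies Bang's lemma after a symmetrization adapted to the planks. Akopyan and Polyanskii \cite{AP} recently gave a short variational form of this step. We follow Ball in adapting the Euclidean structure to the planks, but we select it in a different way.

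For general bodies, John's theorem gives $W\geq1/d$, and Ball's theorem gives $W\geq2/(1+d)$; see \cite{CM}. Bakaev and Yehudayoff \cite{BY} proved that
\begin{equation}\label{eqn:BY}
W\geq\frac{2}{1+\min\{D(K),s(K)\}}\geq\frac{2}{1+\sqrt d},
\end{equation}
where $D(K)$ is the Banach--Mazur distance from $K-K$ to a Euclidean ball. Their planar constant comes from comparing $D(K)$ with $s(K)$.

A simplex satisfies $D(K)\leq\alpha_d$, so for simplices Theorem \ref{thm:dim} already follows from \eqref{eqn:BY}. What is new is that the same constant works for every convex body, although $D(K)$ can be as large as $\sqrt d$. Theorem \ref{thm:asym} replaces $s(K)$ in \eqref{eqn:BY} by $\sqrt{(1+s(K))/2}$, which is smaller for every non-symmetric body.

\section{Bang's lemma for an arbitrary inner product}\label{sec:bang}

\subsection{Definitions}

Fix a convex body $K\subset\R^d$ and planks $P_1,\ldots,P_n$, which need not cover $K$. We write
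\[
P_i=\{x\in\R^d:|a_i(x)-c_i|\leq w_i/2\},
\]
where the linear functional $a_i$ is normalized by
\begin{equation}\label{eqn:normal}
\max_{v\in K-K}a_i(v)=1.
\end{equation}
Then $w_i>0$ is the relative width of $P_i$, and $W=\sum_iw_i$.

Let $Q$ be an inner product on $\R^d$. We define vectors $g_i$ and $u_i=u_i(Q)$ by
\begin{equation}\label{eqn:vectors}
Q(g_i,\cdot)=a_i,\qquad u_i=\theta_ig_i,\qquad \theta_i=\frac{w_i}{Q(g_i,g_i)}.
\end{equation}
They depend continuously on $Q$, and they satisfy $Q(u_i,\cdot)=\theta_ia_i$ and $a_i(u_i)=w_i$. For any vectors $u_1,\ldots,u_n$ we write
\[
Z(u_1,\ldots,u_n)=\sum_{i=1}^n[-u_i/2,\,u_i/2]
\]
for the zonotope that they generate. We say that a set \emph{fits into} another one if some translate of the first is contained in the second.

\subsection{The uncovered set}

The following is Bang's lemma \cite{Bang1}, in the volume form of Bakaev and Polyanskii \cite{BP}. We include the short proof.

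\begin{lemma}\label{lem:bang}
Let $0<\rho<1$, and suppose that $Z=Z(u_1(Q),\ldots,u_n(Q))$ fits into $\rho K$ for some inner product $Q$. Then
\[
\vol\Big(K\setminus\bigcup_iP_i\Big)\geq(1-\rho)^d\vol(K).
\]
\end{lemma}

\begin{proof}
Choose $z$ with $z+Z\subset\rho K$ and put $Y=z+(1-\rho)K$. Since $K$ is convex, we have $Y+Z\subset K$. For $y\in Y$ and $\varepsilon\in\{\pm1\}^n$ let
\[
x_\varepsilon=y+\frac12\sum_i\varepsilon_iu_i\in K,\qquad
\Phi_y(\varepsilon)=Q(x_\varepsilon,x_\varepsilon)-\sum_i\varepsilon_i\theta_ic_i.
\]
Fix an ordering of $\{\pm1\}^n$, and let $\varepsilon=\varepsilon(y)$ be the first maximizer of $\Phi_y$. Reversing the sign $\varepsilon_i$ replaces $x_\varepsilon$ by $x_\varepsilon-\varepsilon_iu_i$, and so changes $\Phi_y$ by
\[
-2\varepsilon_i\theta_ia_i(x_\varepsilon)+\theta_iw_i+2\varepsilon_i\theta_ic_i.
\]
This quantity is at most $0$, which gives
\begin{equation}\label{eqn:outside}
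\varepsilon_i\big(a_i(x_\varepsilon)-c_i\big)\geq w_i/2\qquad(1\leq i\leq n).
\end{equation}
Hence the map $y\mapsto x_{\varepsilon(y)}$ sends $Y$ into $K$ and avoids the interiors of the planks. By \eqref{eqn:outside}, the image point determines $\varepsilon(y)$ and therefore $y$, so the map is injective. It is a translation on each of the finitely many Borel sets where $\varepsilon(y)$ is constant. Its image thus has volume $\vol(Y)=(1-\rho)^d\vol(K)$. The boundaries of the planks have volume zero, and the lemma follows.
\end{proof}

\section{Choosing the inner product}\label{sec:choice}

\subsection{Tests}

Let $\kappa>0$. A \emph{$\kappa$-test} for $K$ is a pair $(N,q)$, where $N$ is a seminorm and $q$ is a positive semidefinite symmetric bilinear form on $\R^d$, such that
\begin{equation}\label{eqn:test}
N(u)+q(u,v)\leq2\sqrt{\kappa\,q(u,u)}\qquad\textrm{for all }u\in\R^d,\ v\in K-K.
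\end{equation}
We will use two properties of this condition.
\begin{itemize}
\item A convex combination of $\kappa$-tests is a $\kappa$-test, because the square root is concave.
\item If $(N,q)$ is a $\kappa$-test and $c>0$, then $(cN,cq)$ is a $c\kappa$-test.
\end{itemize}

A finite family of tests $(N_j,q_j)$, $1\leq j\leq J$, is \emph{complete} if for every finite list of vectors $u_1,\ldots,u_n$,
\[
\max_j\sum_iN_j(u_i)\leq1\quad\Longrightarrow\quad Z(u_1,\ldots,u_n)\textrm{ fits into }K.
\]
We denote by $\kappa(K)$ the infimum of all $\kappa$ for which $K$ has a complete family of $\kappa$-tests. This number does not depend on any planks. It is finite by Proposition \ref{prop:dim} below.

\subsection{A fixed point argument}

\begin{theorem}\label{thm:main}
Let $P_1,\ldots,P_n$ be planks of total relative width $W$ with respect to a convex body $K\subset\R^d$. If $\kappa(K)W<1$, then
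\[
\vol\Big(K\setminus\bigcup_iP_i\Big)\geq\big(1-\kappa(K)W\big)^d\vol(K).
\]
In particular, if the planks cover $K$, then $\kappa(K)W\geq1$.
\end{theorem}

\begin{proof}
Fix numbers $\kappa(K)<\kappa<\kappa'<1/W$ and a complete family of $\kappa$-tests $(N_j,q_j)$, $1\leq j\leq J$. Let $q_0$ be a positive multiple of the standard inner product, so small that
\begin{equation}\label{eqn:small}
q_0(v,v)\leq4(\kappa'-\kappa)\qquad\textrm{for all }v\in K-K.
\end{equation}
Let $\Delta\subset\R^J$ be the simplex of probability vectors. For $\mu\in\Delta$ put
\[
N_\mu=\sum_{j=1}^J\mu_jN_j,\qquad q_\mu=\sum_{j=1}^J\mu_jq_j,\qquad Q_\mu=q_\mu+q_0.
\]
Then $(N_\mu,q_\mu)$ is a $\kappa$-test and $Q_\mu$ is an inner product. We consider the continuous functions on $\Delta$ given by
\[
f_j(\mu)=\sum_iN_j\big(u_i(Q_\mu)\big),\qquad
\bar f(\mu)=\sum_j\mu_jf_j(\mu)=\sum_iN_\mu\big(u_i(Q_\mu)\big).
\]

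We first claim that
\begin{equation}\label{eqn:average}
\bar f(\mu)\leq\kappa'W\qquad\textrm{for all }\mu\in\Delta.
\end{equation}
Fix $i$, and let $g=g_i$ be the vector in \eqref{eqn:vectors} for $Q=Q_\mu$. By \eqref{eqn:normal} there is $v\in K-K$ with $Q_\mu(g,v)=a_i(v)=1$. From \eqref{eqn:test}, \eqref{eqn:small} and two uses of the Cauchy--Schwarz inequality, we obtain
\begin{align*}
N_\mu(g)+1&=N_\mu(g)+q_\mu(g,v)+q_0(g,v)\\
&\leq2\sqrt{\kappa\,q_\mu(g,g)}+2\sqrt{(\kappa'-\kappa)\,q_0(g,g)}\\
&\leq2\sqrt{\kappa'\,Q_\mu(g,g)}.
\end{align*}
Since $4N_\mu(g)\leq(N_\mu(g)+1)^2$, it follows that $N_\mu(g)\leq\kappa'Q_\mu(g,g)$. By \eqref{eqn:vectors}, this says that $N_\mu(u_i(Q_\mu))\leq\kappa'w_i$. Summing over $i$ proves \eqref{eqn:average}.

We next find a point $\mu$ at which no $f_j$ exceeds the average $\bar f$. For this we use the map from Nash's proof of the existence of equilibria \cite{Nash}. Let $e_j(\mu)=\max\{f_j(\mu)-\bar f(\mu),0\}$ and $e(\mu)=\sum_je_j(\mu)$. By Brouwer's theorem, the continuous map
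\[
\Delta\rightarrow\Delta,\qquad\mu\mapsto\left(\frac{\mu_j+e_j(\mu)}{1+e(\mu)}\right)_{1\leq j\leq J}
\]
has a fixed point $\mu$. There we have $e_j(\mu)=e(\mu)\mu_j$ for every $j$. If $e(\mu)>0$, then $f_j(\mu)>\bar f(\mu)$ whenever $\mu_j>0$, which contradicts the definition of $\bar f$. Thus $e(\mu)=0$, and \eqref{eqn:average} gives
\[
\max_j\sum_iN_j\big(u_i(Q_\mu)\big)\leq\kappa'W.
\]

Applying completeness to the vectors $u_i(Q_\mu)/(\kappa'W)$, we see that the zonotope generated by the $u_i(Q_\mu)$ fits into $\kappa'WK$. Lemma \ref{lem:bang} now bounds the uncovered volume from below by $(1-\kappa'W)^d\vol(K)$. It remains to let $\kappa'$ tend to $\kappa(K)$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

By Theorem \ref{thm:main}, it is enough to bound $\kappa(K)$ from above.

\subsection{A containment criterion for zonotopes}

An \emph{affine partition of unity} on $K$ is a finite list $b=(b_1,\ldots,b_m)$ of affine functions on $\R^d$ that are non-negative on $K$ and satisfy $\sum_kb_k\equiv1$. The barycentric coordinates of a simplex containing $K$ are the basic example. We write $\beta_k$ for the linear part of $b_k$, so that $\sum_k\beta_k=0$, and we put
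\[
N_b(u)=\frac12\sum_k|\beta_k(u)|.
\]

\begin{lemma}\label{lem:criterion}
Suppose that for every affine partition of unity $b$ on $K$ with at most $d+1$ members there is a form $q_b$ such that $(N_b,q_b)$ is a $\kappa$-test. Then $\kappa(K)\leq\kappa$.
\end{lemma}

\begin{proof}
Let $\eta>0$. Choose a polytope $P\supset K$ that fits into $(1+\eta)K$, and write
\[
P=\{x:\ell_k(x)\geq0,\ 1\leq k\leq M\}
\]
with non-constant affine functions $\ell_k$ having linear parts $\ell_k'$. Consider
\[
\Lambda=\Big\{\lambda\in\R_{\geq0}^M:\sum_k\lambda_k\ell_k\equiv1\Big\}.
\]
All the $\ell_k$ are positive at an interior point of $P$, so $\Lambda$ is a bounded polyhedron. It is cut out of the orthant by $d+1$ linear equations, and hence each of its vertices has at most $d+1$ non-zero coordinates. For a vertex $\lambda$, the non-zero functions $\lambda_k\ell_k$ form an affine partition of unity on $K$. Let $\mathcal B$ be the finite set of these partitions.

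Given $u_1,\ldots,u_n$, let $Z=Z(u_1,\ldots,u_n)$ and $h_k=\frac12\sum_i|\ell_k'(u_i)|$. The inclusion $y+Z\subset P$ means that $\ell_k(y)\geq h_k$ for all $k$. By Farkas' lemma, such a point $y$ exists if and only if
\[
\sum_k\lambda_kh_k\leq\sum_k\lambda_k\ell_k(0)
\qquad\textrm{whenever }\lambda\in\R^M_{\geq0}\textrm{ and }\sum_k\lambda_k\ell_k'=0.
\]
For such a non-zero $\lambda$ the function $\sum_k\lambda_k\ell_k$ is a positive constant. We may thus assume that $\lambda\in\Lambda$, and by linearity that $\lambda$ is a vertex. Therefore $Z$ fits into $P$ if and only if $\sum_iN_b(u_i)\leq1$ for all $b\in\mathcal B$.

In particular, if $\sum_i(1+\eta)N_b(u_i)\leq1$ for all $b\in\mathcal B$, then $(1+\eta)Z$ fits into $P$, and so $Z$ fits into $K$. This shows that the pairs $((1+\eta)N_b,(1+\eta)q_b)$ with $b\in\mathcal B$ form a complete family of $(1+\eta)\kappa$-tests. Now let $\eta\rightarrow0$.
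\end{proof}

\subsection{Proof of Theorem \ref{thm:dim}}

The theorem follows from Theorem \ref{thm:main} and the next estimate.

\begin{proposition}\label{prop:dim}
Every convex body $K\subset\R^d$ satisfies $\kappa(K)\leq(1+\alpha_d)/2$.
\end{proposition}

\begin{proof}
Put $m=d+1$ and $t=\alpha_d/2$. The definition of $\alpha_d$ amounts to
\begin{equation}\label{eqn:gamma}
\max_{p\in\{0,1,\ldots,m\}}\frac{p(m-p)}{m}=\frac{\lfloor m^2/4\rfloor}{m}=2t^2.
\end{equation}
Let $b$ be as in Lemma \ref{lem:criterion}. After adding zero functions, we may assume that it has exactly $m$ members. We define
\[
q_b(u,v)=t\sum_k\beta_k(u)\beta_k(v).
\]

Fix $u\in\R^d$ and $v=x-x'$ with $x,x'\in K$. Let $\xi=(\beta_k(u))_k\in\R^m$; its coordinates sum to zero. If $\xi=0$, both sides of \eqref{eqn:test} vanish, so assume that $\xi\neq0$. Let $S=\{k:\xi_k>0\}$, and let $\xi_i$ and $\xi_j$ be a largest and a smallest coordinate. Then $i\in S$ and $j\notin S$. With $\mathbf 1_S$ the indicator vector of $S$ and $\mathbf 1=(1,\ldots,1)$, we have
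\[
N_b(u)=\sum_{k\in S}\xi_k=\langle\xi,\zeta\rangle,\qquad\textrm{where }\zeta=\mathbf 1_S-\frac{|S|}{m}\mathbf 1.
\]
Since $b(x)$ and $b(x')$ are probability vectors, we also have
\[
q_b(u,v)=t\,\langle\xi,b(x)-b(x')\rangle\leq t(\xi_i-\xi_j)=t\,\langle\xi,\mathbf e_i-\mathbf e_j\rangle,
\]
where $\mathbf e_1,\ldots,\mathbf e_m$ is the standard basis. Now $\langle\zeta,\mathbf e_i-\mathbf e_j\rangle=1$, and \eqref{eqn:gamma} gives $|\zeta|^2=|S|(m-|S|)/m\leq2t^2$. Hence
\[
|\zeta+t(\mathbf e_i-\mathbf e_j)|^2\leq2t^2+2t+2t^2=4t\Big(\frac12+t\Big).
\]
As $q_b(u,u)=t|\xi|^2$, the Cauchy--Schwarz inequality yields
\[
N_b(u)+q_b(u,v)\leq2\sqrt{\Big(\frac12+t\Big)q_b(u,u)}.
\]
So Lemma \ref{lem:criterion} applies with $\kappa=\frac12+t=(1+\alpha_d)/2$.
\end{proof}

For $d=2$ we have $\alpha_2=2/\sqrt3$ and $2/(1+\alpha_2)=4\sqrt3-6$. The table compares the bounds in low dimensions. The entries are truncated, except for the approximate planar value quoted from \cite{BY}.
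\[
\begin{array}{c|ccccc}
d&2&3&4&5&10\\ \hline
\textrm{Theorem \ref{thm:dim}}&0.928&0.828&0.784&0.732&0.599\\
\textrm{Bakaev--Yehudayoff}&0.836&0.732&0.666&0.618&0.480
\end{array}
\]

\subsection{Proof of Theorem \ref{thm:asym}}

Here we weight the inner product by the barycentric coordinates of a Minkowski center.

\begin{proposition}\label{prop:asym}
Every convex body $K$ satisfies
\[
\kappa(K)\leq\frac12\left(1+\sqrt{\frac{1+s(K)}{2}}\right).
\]
\end{proposition}

\begin{proof}
Let $s=s(K)$, and choose $o$ such that $x^*=o-(x-o)/s$ lies in $K$ for every $x\in K$. Taking $x$ in the interior of $K$ shows that $o=(x+sx^*)/(1+s)$ is an interior point.

Let $b$ be an affine partition of unity on $K$, and discard its members that vanish identically. The numbers $\pi_k=b_k(o)$ are then positive and sum to $1$. For $x\in K$, the inequality $b_k(x^*)\geq0$ gives
\[
0\leq b_k(x)\leq(1+s)\pi_k.
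\]
For $v\in K-K$ we therefore have $|\beta_k(v)|\leq(1+s)\pi_k$. Since $(\beta_k(v))_k$ is a difference of two probability vectors, it follows that
\begin{equation}\label{eqn:moments}
\sum_k|\beta_k(v)|\leq2,\qquad\sum_k\frac{\beta_k(v)^2}{\pi_k}\leq2(1+s).
\end{equation}

Put $t=(8(1+s))^{-1/2}$ and
\[
q_b(u,v)=t\sum_k\frac{\beta_k(u)\beta_k(v)}{\pi_k}.
\]
For $u\in\R^d$ and $v\in K-K$, the Cauchy--Schwarz inequality and \eqref{eqn:moments} give
\begin{align*}
N_b(u)+q_b(u,v)&\leq\sum_k|\beta_k(u)|\left(\frac12+t\,\frac{|\beta_k(v)|}{\pi_k}\right)\\
&\leq\left(\sum_k\frac{\beta_k(u)^2}{\pi_k}\right)^{1/2}\left(\sum_k\pi_k\Big(\frac12+t\,\frac{|\beta_k(v)|}{\pi_k}\Big)^2\right)^{1/2}\\
&\leq\left(\frac{q_b(u,u)}{t}\right)^{1/2}\left(\frac14+2t+2(1+s)t^2\right)^{1/2}.
\end{align*}
We have $2(1+s)t^2=\frac14$, so $(N_b,q_b)$ is a $\kappa$-test with
\[
\kappa=\frac{\frac12+2t}{4t}=\frac12+\frac12\sqrt{\frac{1+s}{2}}.
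\]
Lemma \ref{lem:criterion} completes the proof.
\end{proof}

Combining Proposition \ref{prop:asym} with Theorem \ref{thm:main} proves Theorem \ref{thm:asym}.

\subsection{Proof of Theorem \ref{thm:sum}}

We need two more properties of $\kappa$. The first one restates the geometric step of Bang's original proof.

\begin{lemma}\label{lem:width}
If $L$ is a body of constant width, then $\kappa(L)\leq1$.
\end{lemma}

\begin{proof}
Scale the Euclidean structure so that $L-L$ is the unit ball. Then $N(u)=|u|$ and $q(u,v)=\langle u,v\rangle$ form a $1$-test. Suppose that $\rho=\sum_i|u_i|\leq1$. We can write $u_i=|u_i|(x_i-x_i')$ with $x_i,x_i'\in L$. Then $Z(u_1,\ldots,u_n)$ is a translate of $\sum_i|u_i|\,[x_i',x_i]\subset\rho L$, and so it fits into $L$. Thus this single test is complete.
\end{proof}

\begin{lemma}\label{lem:product}
For convex bodies $L_j\subset\R^{d_j}$ we have
\[
\kappa(L_1\times\cdots\times L_r)\leq\max_j\kappa(L_j).
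\]
\end{lemma}

\begin{proof}
Let $L$ be the product and $p_j$ the projection to $\R^{d_j}$. Given $\kappa>\max_j\kappa(L_j)$, choose a complete family of $\kappa$-tests for each $L_j$. Since $p_j(L-L)=L_j-L_j$, their pull-backs by the $p_j$ are $\kappa$-tests for $L$.

Suppose that $\sum_iN(u_i)\leq1$ for every one of these pull-backs $(N,q)$, and let $Z=Z(u_1,\ldots,u_n)$. Then $p_j(Z)=Z(p_ju_1,\ldots,p_ju_n)$ fits into $L_j$ for each $j$. Hence $Z\subset p_1(Z)\times\cdots\times p_r(Z)$ fits into $L$, and the pull-backs form a complete family.
\end{proof}

We now prove Theorem \ref{thm:sum}. Summands that are points only translate $K$, so we discard them. We write $K_j=\varphi_j(L_j)$, where $\varphi_j$ is an affine map and $L_j\subset\R^{d_j}$ is a convex body that is centrally symmetric, of constant width, or (in case (2)) planar. Proposition \ref{prop:asym} and Lemma \ref{lem:width} give $\kappa(L_j)\leq1$ for the first two types. Proposition \ref{prop:dim} gives $\kappa(L_j)\leq1/(4\sqrt3-6)$ for the third.

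The affine map $\varphi(x_1,\ldots,x_r)=\sum_j\varphi_j(x_j)$ sends $L=L_1\times\cdots\times L_r$ onto $K$. Each function $a_i\circ\varphi$ therefore has the same range on $L$ as $a_i$ has on $K$. It follows that the sets $\varphi^{-1}(P_i)$ are planks covering $L$, with relative widths $w_i$. By Theorem \ref{thm:main} and Lemma \ref{lem:product},
\[
1\leq\kappa(L)\,W\leq W\max_j\kappa(L_j),
\]
which proves both assertions. \qed

\begin{remark}
Theorem \ref{thm:sum}(1) applies, for instance, to a prism over a Reuleaux triangle and to any Cartesian product of bodies of constant width.

It also applies throughout a $C^2$-neighborhood of any origin-symmetric body with $C^2$ support function $h_0$ and positive radii of curvature. Indeed, write $R(h)=\nabla^2h+h\,\mathrm{Id}$ for a function $h$ on $S^{d-1}$, and choose $\delta>0$ with $R(h_0)\geq2\delta\,\mathrm{Id}$. Suppose that $\|R(\phi)\|\leq\delta$ everywhere, and split $\phi$ into its even and odd parts. Then
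\[
h_0+\phi=(h_0+\phi_{\mathrm{even}}-\delta)+(\delta+\phi_{\mathrm{odd}}).
\]
Both terms satisfy $R\geq0$. The first is the support function of a symmetric convex set, and the second is that of a body of constant width $2\delta$.
\end{remark}

\subsection{Partial coverings and Davenport's problem}

\begin{corollary}
Let $K\subset\R^d$ be a convex body, and put
\[
\kappa_0=\frac12\Big(1+\min\Big\{\alpha_d,\sqrt{(1+s(K))/2}\Big\}\Big).
\]
\begin{enumerate}
\item Planks of total relative width $W<1/\kappa_0$ leave at least the fraction $(1-\kappa_0W)^d$ of the volume of $K$ uncovered.
\item For any $n$ hyperplanes and any $0<\rho<1/(1+\kappa_0n)$, some translate of $\rho K$ lies in $K$ and meets none of the hyperplanes.
\end{enumerate}
In the plane, $\kappa_0<1.078$.
\end{corollary}

\begin{proof}
Part (1) follows from Theorem \ref{thm:main} and Propositions \ref{prop:dim} and \ref{prop:asym}. For (2), note that $y+\rho K\subset K$ for every $y\in(1-\rho)K$. The points $y$ for which $y+\rho K$ meets a given hyperplane form a plank of relative width $\rho/(1-\rho)$ with respect to $(1-\rho)K$. Since $n\rho/(1-\rho)<1/\kappa_0$, part (1) shows that these $n$ planks do not cover $(1-\rho)K$.
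\end{proof}

\section{Further directions}\label{sec:further}

The optimal planar constant now lies between $4\sqrt3-6$ and $1$. Our argument gives something away in two places. The inequality \eqref{eqn:test} is required for every direction $u$, although only an average over the given planks is used. Also, Lemma \ref{lem:bang} asks that the whole zonotope fit into $K$, although one uncovered point would be enough. The triangle is the natural first case in which to try to recover either loss.

The quantity $\kappa$ behaves well under products by Lemma \ref{lem:product}. We do not know whether the conjecture itself does: if Conjecture \ref{conj:bang} holds for $K_1$ and $K_2$, must it hold for $K_1\times K_2$?

Finally, for $s(K)=1+\varepsilon$, Theorem \ref{thm:asym} gives $W\geq1-\varepsilon/8$ in every dimension. We do not know whether there is an absolute constant $\varepsilon_0>0$ such that $W\geq1$ whenever $s(K)\leq1+\varepsilon_0$.

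\begin{thebibliography}{99}

\bibitem{AP}
A.~Akopyan and A.~Polyanskii.
A short proof of Ball's plank theorem.
arXiv:2609.36163, 2026.

\bibitem{Alexander}
R.~Alexander.
A problem about lines and ovals.
\emph{Amer. Math. Monthly}, 75:482--487, 1968.

\bibitem{Ambrus}
G.~Ambrus.
Appendix: Plank problems.
Manuscript, 2010.

\bibitem{BP}
E.~Bakaev and A.~Polyanskii.
Optimal partial plank coverings.
arXiv:2607.27483, 2026.

\bibitem{BY}
E.~Bakaev and A.~Yehudayoff.
A note on the affine plank conjecture.
arXiv:2602.20290, 2026.

\bibitem{Ball}
K.~Ball.
The plank problem for symmetric bodies.
\emph{Invent. Math.}, 104:535--543, 1991.

\bibitem{Bang1}
Th.~Bang.
A solution of the ``plank problem''.
\emph{Proc. Amer. Math. Soc.}, 2:990--993, 1951.

\bibitem{Bang2}
Th.~Bang.
Some remarks on the union of convex bodies.
In \emph{Tolfte Skandinaviska Matematikerkongressen (Lund, 1953)}, pages 5--11, 1954.

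\bibitem{CM}
G.~R. Chambers and L.~Mouill\'e.
A note on the affine-invariant plank problem.
Preprint, 2016.

\bibitem{Gardner}
R.~J. Gardner.
Relative width measures and the plank problem.
\emph{Pacific J. Math.}, 135:299--312, 1988.

\bibitem{Nash}
J.~Nash.
Non-cooperative games.
\emph{Ann. of Math. (2)}, 54:286--295, 1951.

\end{thebibliography}

\end{document}
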